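\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\comod}{\textup{-comod}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Hopf algebroids without flatness]{Morita theory and Tannaka duality for Hopf algebroids without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}


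\begin{abstract}
Hovey proved that a map of Hopf algebroids which is an equivalence locally in the flat topology induces an equivalence of comodule categories. We show, for arbitrary Hopf algebroids, that this condition becomes necessary and sufficient in the pure topology. More generally, maps between the associated stacks correspond to the tensor functors that preserve pure monomorphisms. For flat Hopf algebroids, a theorem of Stefanich says that every tensor functor has this property. We extend his theorem to many Hopf algebroids that are not flat, and we prove that it is false in general. It holds for all Hopf algebroids over a ring $A$ if and only if $A$ is absolutely flat. For group schemes obtained by enlarging $H$ to $G$ along a hypersurface, it holds if and only if $G/H$ is quasi-affine. It can fail even for functors to vector spaces.
\end{abstract}

\maketitle

\section*{Introduction}

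A Hopf algebroid $(A,\Gamma)$ represents a functor from commutative rings to groupoids, and its comodules are the quasi-coherent sheaves on that functor. One therefore expects the category $\Gamma\comod$ to see the groupoids only up to local equivalence. The main theorem of Hovey's paper \cite[Theorems~C and~D]{hovey} confirms this. For Hopf algebroids, it says that a map $f\colon(A,\Gamma)\to(B,\Sigma)$ induces an equivalence $f^*\colon\Gamma\comod\to\Sigma\comod$ if $B\otimes_A\Gamma\otimes_AB\cong\Sigma$ and some algebra over $B\otimes_A\Gamma$ is faithfully flat over $A$. Hollander \cite{hollander} later extended the invariance to all local equivalences of presheaves of groupoids.

Hovey does not assume that $\Gamma$ is flat over $A$, but the converse results that followed do. Call $f$ a \emph{weak equivalence} if $f^*$ is an equivalence. Hovey and Strickland \cite[Theorem~6.2]{hovey-strickland} characterized the weak equivalences between flat Hopf algebroids. El~Kaoutit and Kowalzig \cite[Theorem~A]{ek} showed that a symmetric monoidal equivalence between the comodule categories of flat Hopf algebroids comes from a chain of weak equivalences. The strongest statement is Tannaka duality: in the flat case, \emph{every} tensor functor between comodule categories comes from a map of stacks. Here a tensor functor is a symmetric monoidal functor that preserves colimits. This was proved by Lurie \cite{lurie} under a tameness condition on the functor, by Sch\"appi \cite{schappi} for stacks with the resolution property, and by Stefanich \cite{stefanich} in general.

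In this paper we determine what becomes of these statements without flatness, when $\Gamma\comod$ need not be abelian. The right covers turn out to be the pure, or universally injective, ring maps. Our first result, proved as Theorem~\ref{thm-weak}, is the optimal form of Hovey's theorem for Hopf algebroids.

\begin{main}\label{main-A}
A map $f\colon(A,\Gamma)\to(B,\Sigma)$ of Hopf algebroids is a weak equivalence if and only if $B\otimes_A\Gamma\otimes_AB\to\Sigma$ is an isomorphism and the map $A\to B\otimes_A\Gamma$ given by $a\mapsto1\otimes\eta_R(a)$ is pure.
\end{main}

There are pure maps $A\to B$ such that no $B$-algebra is faithfully flat over $A$; see \cite{andre-fiorot}. For these, $(A,A)\to(B,B\otimes_AB)$ is a weak equivalence that fails Hovey's condition.

We then pass from equivalences to all functors. Call a tensor functor \emph{pure} if it preserves pure monomorphisms, and call a tensor functor from $\Gamma\comod$ to $R$-modules a \emph{fiber functor over $R$}. The next result is proved as Theorems~\ref{thm-stack} and~\ref{thm-morita}.

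\begin{main}\label{main-B}
Let $(A,\Gamma)$ and $(B,\Sigma)$ be Hopf algebroids.
\begin{enumerate}
\item The stack associated to $(A,\Gamma)$ in the pure topology is the stack of pure fiber functors on $\Gamma\comod$.
\item A tensor functor $F\colon\Gamma\comod\to\Sigma\comod$ is pure if and only if $w^*F\cong g^*$ for some maps $(A,\Gamma)\xrightarrow{g}(D,\Lambda)\xleftarrow{w}(B,\Sigma)$ with $w$ a weak equivalence.
\item The two comodule categories are equivalent as symmetric monoidal categories if and only if the two stacks are equivalent.
\end{enumerate}
\end{main}

The proofs of these two theorems are short. The harder question, which occupies most of the paper, is whether the word ``pure'' can be deleted from Theorem~\ref{main-B}. Borrowing a term from Brandenburg \cite{brandenburg}, we call $(A,\Gamma)$ \emph{tensorial} if all of its fiber functors are pure. Then every tensor functor out of $\Gamma\comod$ to a comodule category is pure. Stefanich's theorem says that flat Hopf algebroids are tensorial. The following theorem, proved as Theorem~\ref{thm-tensorial}, goes beyond the flat case.

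\begin{main}\label{main-C}
Suppose $(A,\Gamma)$ is tensorial.
\begin{enumerate}
\item For every ring map $A\to B$, the Hopf algebroid $(B,B\otimes_A\Gamma\otimes_AB)$ is tensorial.
\item For every map $(A,\Gamma)\to(B,\Sigma)$, the Hopf algebroid $(B,\Sigma)$ is tensorial if and only if its fiber over $\Spec A$ is tensorial.
\end{enumerate}
\end{main}

In particular, ignoring gradings, the Hopf algebroid attached to any formal group law is tensorial, whether or not the law is Landweber exact.

Nevertheless, Tannaka duality fails in general. In fact, it fails over every ring on which flatness is not automatic. The next two results are proved as Theorems~\ref{thm-base} and~\ref{thm-observable}.

\begin{main}\label{main-D}
Every Hopf algebroid $(A,\Gamma)$ over a given ring $A$ is tensorial if and only if $A$ is absolutely flat. More precisely, if $a\in A$ and $a\notin a^2A$, then the group scheme $\{g\in\SL_2: a\,g_{21}=0\}$ over $A$ is not tensorial.
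\end{main}

\begin{main}\label{main-E}
Let $G$ be an affine group scheme of finite type over a field $k$, and let $H$ be a closed subgroup scheme with ideal $J$. Let $A$ be a $k$-algebra, and let $a\in A$ satisfy $a\notin a^2A$. Then the Hopf algebra $(A\otimes_k\cO(G))/(aJ)$ over $A$ is tensorial if and only if $G/H$ is quasi-affine.
\end{main}

For group schemes, the failure cannot be seen on fiber functors over fields (Proposition~\ref{prop-hopf-algebra}). For groupoids it can. Our last result, proved as Theorem~\ref{thm-sphere}, concerns projective space with a plane collapsed to a point.

\begin{main}\label{main-F}
Over any field $k$, there is a Hopf algebroid $(A,\Gamma)$, with $A$ smooth over $k$ and $\Gamma$ a quotient of $A\otimes_kA$, that has a fiber functor $F$ over $k$ with $F(\Gamma)=0$. After no field extension is $F$ the fiber at a point of $\Spec A$.
\end{main}

Hall and Rydh \cite[Section~10]{hall-rydh} give counterexamples to Tannaka duality of a different kind, for stacks whose diagonal is not affine. Ours all have affine diagonal.

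Several of our tools are borrowed. Descent along pure maps is due to Olivier, Joyal--Tierney and Mesablishvili. With it in hand, sufficiency in Theorem~\ref{main-A} is Hovey's result with one descent theorem exchanged for another. Recovering a torsor by evaluating a fiber functor on $\Gamma$ is a classical device, used in \cite{lurie,ek}. Theorem~\ref{main-E} uses the observable subgroups of Bia{\l}ynicki-Birula, Hochschild and Mostow \cite{bhm}. The proof of Theorem~\ref{main-F} adapts Grothendieck's method of extending sections from a hyperplane through its infinitesimal neighborhoods.

Some questions remain. We do not have an intrinsic description of all tensorial Hopf algebroids, and we do not treat graded or complete Hopf algebroids.

\section*{Notation}

Rings are commutative and ungraded, and we work in a fixed universe. No Hopf algebroid is assumed flat. We write $\eta_L$, $\eta_R$ and $\epsilon$ for the units and counit, as in \cite[Appendix~1]{ravenel}. The groupoid of $(A,\Gamma)$ over $R$ has the ring maps $x\colon A\to R$ as objects. A ring map $\alpha\colon\Gamma\to R$ is a morphism from $\alpha\eta_L$ to $\alpha\eta_R$.

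Comodules are left comodules, with coaction $\psi(n)=\sum n'\otimes n''$. We put $x^*N=R\otimes_AN$. A morphism $\alpha\colon x\to y$ gives an isomorphism
\[
\psi_\alpha\colon x^*N\to y^*N,\qquad r\otimes n\mapsto\textstyle\sum r\alpha(n')\otimes n''.
\]
A comodule structure is equivalent to a system of such isomorphisms, compatible with composition and change of rings \cite[Theorem~A]{hovey}. Colimits and tensor products of comodules are formed on underlying modules. We write $N\wedge N'$ for the tensor product of comodules, and reserve $\Gamma\otimes_AM$ for the extended comodule on a module $M$. Natural transformations between tensor functors are understood to be monoidal.

For a ring map $h\colon A\to D$, the \emph{induced} Hopf algebroid is $(D,\Gamma_h)$, where $\Gamma_h=D\otimes_A\Gamma\otimes_AD$. Its morphisms over $R$ are the triples $(u,\alpha,v)$ with $u,v\colon D\to R$ and $\alpha\colon uh\to vh$.

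A map $u$ of $R$-modules is \emph{pure} if $M\otimes_Ru$ is injective for all $R$-modules $M$. A ring map $R\to S$ is pure if it is pure as a module map. Taking $R'=R\oplus M$ shows that this holds if and only if $R'\to R'\otimes_RS$ is injective for all $R$-algebras $R'$. Pure maps are stable under composition and base change. Purity, bijectivity, and equality of module maps can be checked after a pure ring extension. The covers in the \emph{pure topology} are the finite families whose product is pure.

We use the \emph{pure descent theorem}: if $R\to S$ is pure, then $S\otimes_R(-)$ is an equivalence from $R$-modules to $S$-modules with descent data \cite{mesablishvili,andre-fiorot}.

\section{Fiber functors}\label{sec-fiber}

This section collects four facts about $\Gamma\comod$ that hold without flatness. Recall that $M\mapsto\Gamma\otimes_AM$ is right adjoint to the forgetful functor, with counit $\epsilon\otimes1$. Also, $\Gamma$ is a commutative algebra in $\Gamma\comod$ with unit $\eta_L$.

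\begin{lemma}\label{lem-untwist}
For an $A$-module $M$ and a comodule $N$, the map
\[
(\Gamma\otimes_AM)\wedge N\to\Gamma\otimes_A(M\otimes_AN),\qquad(\gamma\otimes m)\wedge n\mapsto\textstyle\sum\gamma n'\otimes m\otimes n'',
\]
is a $\Gamma$-linear isomorphism of comodules. Hence evaluating at $1$ and applying $\epsilon$ gives a natural bijection
\begin{equation}\label{eq-primitives}
\Hom_\Gamma(A,(\Gamma\otimes_AM)\wedge N)\cong M\otimes_AN.
\end{equation}
\end{lemma}

\begin{proof}
The map is adjoint to $\epsilon\otimes1\otimes1$, so it is a map of comodules. As a map of modules, it is obtained by tensoring $M$, along $\eta_R$, with the isomorphism $\psi_\alpha$ for $\alpha$ the identity map of the ring $\Gamma$.
\end{proof}

We call a map of comodules \emph{pure} if it is pure as a map of $A$-modules. This depends only on the monoidal category.

\begin{lemma}\label{lem-intrinsic}
A map $u\colon N\to N'$ of comodules is pure if and only if $P\wedge u$ is a monomorphism in $\Gamma\comod$ for every comodule $P$.
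\end{lemma}

\begin{proof}
If $u$ is pure, then $P\wedge u$ is injective, hence a monomorphism. For the converse, take $P=\Gamma\otimes_AM$ and apply $\Hom_\Gamma(A,-)$. By \eqref{eq-primitives}, the map $M\otimes_Au$ is injective.
\end{proof}

\begin{lemma}\label{lem-morphisms}
For $x,y\colon A\to R$, the rule $\alpha\mapsto\psi_\alpha$ is a bijection from morphisms $x\to y$ to natural transformations $x^*\to y^*$.
\end{lemma}

\begin{proof}
Given $\tau\colon x^*\to y^*$, let $\alpha$ be the composite
\[
\Gamma\to x^*\Gamma\xrightarrow{\tau}y^*\Gamma\xrightarrow{y^*\epsilon}R.
\]
This is a ring map because $\tau$ is monoidal, and $\alpha\eta_L=x$. Naturality for the comodule map $A\to\Gamma$ sending $1$ to $\eta_R(a)$ gives $\alpha\eta_R=y$.

Now let $N$ be a comodule. Naturality for the comodule maps $\Gamma\to\Gamma\otimes_AN$, $\gamma\mapsto\gamma\otimes n$, determines $\tau$ on $\Gamma\otimes_AN$. Naturality for $\psi\colon N\to\Gamma\otimes_AN$, together with $(\epsilon\otimes1)\psi=1$, then gives $\tau(1\otimes n)=\sum\alpha(n')\otimes n''$. So $\tau=\psi_\alpha$. Conversely, this construction applied to $\psi_\alpha$ returns $\alpha$, by the counit identity.
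\end{proof}

\begin{lemma}\label{lem-trivialize}
Let $F$ be a fiber functor over $R$, and let $S$ be the $R$-algebra $F(\Gamma)$. Then $S\otimes_RF\cong x^*$ for some $x\colon A\to S$.
\end{lemma}

\begin{proof}
For $n\in N$, let $\hat n\colon A\to\Gamma\wedge N$ correspond to $n$ under \eqref{eq-primitives}, and put
\[
\kappa(n)=F(\hat n)(1)\in S\otimes_RF(N).
\]
Since $\epsilon$ is a ring map, $n\mapsto\hat n$ respects tensor products, and so does $\kappa$. For $N=A$ we obtain a ring map $x\colon A\to S$. In general, $\kappa$ extends to a monoidal transformation $x^*N\to S\otimes_RF(N)$.

By Lemma~\ref{lem-untwist}, this transformation is identified with the map $S\otimes_AN\to F(\Gamma\otimes_AN)$ that sends $s\otimes n$ to the image of $s$ under $F(\gamma\mapsto\gamma\otimes n)$. The latter map is defined for all $A$-modules $N$. Both sides preserve colimits in $N$, and the map is the identity for $N=A$. So it is an isomorphism.
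\end{proof}

\section{Weak equivalences}\label{sec-weak}

We now prove Theorem~\ref{main-A}, beginning with a special case.

\begin{lemma}\label{lem-descent}
If $h\colon A\to D$ is pure, then $(A,\Gamma)\to(D,\Gamma_h)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Let $N$ be a $\Gamma_h$-comodule. The morphisms $(u,1,v)$ are the points of $D\otimes_AD$, and they give $N$ a descent datum. So $N=h^*M$ for an $A$-module $M$, in such a way that $\psi_{(u,1,v)}$ is the identity of $(uh)^*M$.

Composing with morphisms of this form shows that $\psi_{(u,\alpha,v)}$ depends only on $\alpha$. The universal such isomorphism therefore descends along the pure map $\Gamma\to\Gamma_h$ to an isomorphism $\eta_L^*M\to\eta_R^*M$. Its cocycle identity can be checked after the pure extension $\Gamma\otimes_A\Gamma\to\Gamma_h\otimes_D\Gamma_h$, where it holds. Thus $M$ is a comodule inducing $N$.

Similarly, a map of $\Gamma_h$-comodules $h^*M\to h^*M'$ descends uniquely to a map of $A$-modules. This is a comodule map, as one checks over $\Gamma_h$.
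\end{proof}

\begin{theorem}\label{thm-weak}
A map $f=(f_0,f_1)\colon(A,\Gamma)\to(B,\Sigma)$ is a weak equivalence if and only if $\Gamma_{f_0}\to\Sigma$ is an isomorphism and the map $h\colon A\to D=B\otimes_A\Gamma$ induced by $\eta_R$ is pure.
\end{theorem}

\begin{proof}
Suppose the two conditions hold. The map $p\colon B\to D$ has the retraction $1\otimes\epsilon$, so it is pure. The map $\Gamma\to D$ is a morphism from $pf_0$ to $h$. Conjugation by it identifies $(D,\Sigma_p)=(D,\Gamma_{pf_0})$ with $(D,\Gamma_h)$, and identifies $p^*f^*$ with $h^*$. Both $p^*$ and $h^*$ are equivalences by Lemma~\ref{lem-descent}, so $f^*$ is an equivalence.

Conversely, suppose $f^*$ is an equivalence. For $x,y\colon B\to R$, transformations $x^*\to y^*$ correspond bijectively to transformations $x^*f^*\to y^*f^*$. By Lemma~\ref{lem-morphisms}, the map of groupoids defined by $f$ is fully faithful for every $R$. Yoneda's lemma gives $\Gamma_{f_0}\cong\Sigma$.

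Finally, let $m$ be an element of an $A$-module $M$ with $1\otimes m=0$ in $D\otimes_AM$. Then $f^*$ kills the comodule map $A\to\Gamma\otimes_AM$ sending $1$ to $1\otimes m$. Since $f^*$ is faithful, this map is zero. Applying $\epsilon$ gives $m=0$.
\end{proof}

\section{Pure functors}\label{sec-pure}

In this section we prove Theorem~\ref{main-B}. The first step is to recognize the pure fiber functors.

\begin{proposition}\label{prop-pure}
For a fiber functor $F$ over $R$, the following are equivalent.
\begin{enumerate}
\item $F$ takes pure maps to pure maps.
\item The ring map $R\to F(\Gamma)$ is pure.
\item There are a pure map $R\to S$ and a map $x\colon A\to S$ with $S\otimes_RF\cong x^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The comodule map $\eta_L\colon A\to\Gamma$ is pure, since $\epsilon$ splits it as a module map. So (1) implies (2). Lemma~\ref{lem-trivialize} shows that (2) implies (3). If (3) holds and $u$ is pure, then $S\otimes_RF(u)\cong x^*u$ is pure, and hence so is $F(u)$.
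\end{proof}

In particular, if $R\to S$ is pure, then $F$ is pure if and only if $S\otimes_RF$ is pure.

\begin{theorem}\label{thm-stack}
The pure fiber functors on $\Gamma\comod$ form a stack of groupoids in the pure topology, and $x\mapsto x^*$ exhibits it as the stack associated to $(A,\Gamma)$.
\end{theorem}

\begin{proof}
Colimits and tensor products of descent data are formed on underlying modules. So the pure descent theorem implies that fiber functors form a stack of categories. The pure ones form a substack, since purity is a local condition.

The functor $x\mapsto x^*$ into this substack is fully faithful by Lemma~\ref{lem-morphisms}, and locally essentially surjective by Proposition~\ref{prop-pure}. Thus every transformation between pure fiber functors is locally some $\psi_\alpha$, and so is invertible. These properties characterize the associated stack.
\end{proof}

\begin{theorem}\label{thm-morita}
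A tensor functor $F\colon\Gamma\comod\to\Sigma\comod$ is pure if and only if there are maps
\[
(A,\Gamma)\xrightarrow{g}(D,\Lambda)\xleftarrow{w}(B,\Sigma)
\]
with $w$ a weak equivalence and $w^*F\cong g^*$. Moreover, the following are equivalent.
\begin{enumerate}
\item $\Gamma\comod$ and $\Sigma\comod$ are equivalent as symmetric monoidal categories.
\item There is a diagram as above in which $g$ and $w$ are both weak equivalences.
\item The associated stacks in the pure topology are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Any $g^*$ preserves pure maps. Any symmetric monoidal equivalence preserves and reflects them, by Lemma~\ref{lem-intrinsic}. This proves one direction of the first claim.

Suppose $F$ is pure. Apply Proposition~\ref{prop-pure} to its underlying fiber functor over $B$. We get a pure map $w\colon B\to D$, a map $x\colon A\to D$, and an isomorphism $\theta\colon D\otimes_BF\cong x^*$ of fiber functors. Put $\Lambda=\Sigma_w$, so that $(B,\Sigma)\to(D,\Lambda)$ is a weak equivalence.

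A morphism $u\to v$ of $(D,\Lambda)$ over $R$ acts on the comodules $w^*F(N)$. Through $\theta$, it gives a transformation $(ux)^*\to(vx)^*$. By Lemma~\ref{lem-morphisms}, this is $\psi_\alpha$ for a unique $\alpha\colon ux\to vx$. Uniqueness shows that $\alpha$ is compatible with composition and change of rings. We have therefore defined a map $g\colon(A,\Gamma)\to(D,\Lambda)$ extending $x$. By construction, $\theta$ is an isomorphism $w^*F\cong g^*$.

If $F$ is an equivalence, then it is pure, and the resulting $g^*$ is an equivalence. So (1) implies (2), and the converse is clear. Theorem~\ref{thm-stack} and Lemma~\ref{lem-intrinsic} show that (1) implies (3). Finally, $\Gamma\comod$ is the category of maps from the presheaf of groupoids of $(A,\Gamma)$ to the stack of modules, with the pointwise tensor product. It therefore depends only on the associated stack, so (3) implies (1).
\end{proof}

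\section{Tensorial Hopf algebroids}\label{sec-tensorial}

Our aim here is to prove Theorem~\ref{main-C}.

\begin{definition}
A Hopf algebroid is \emph{tensorial} if every fiber functor on its comodules, over every ring, is pure.
\end{definition}

We use the following theorem of Stefanich \cite[Theorem~1.0.3(2)]{stefanich}. If $X$ is a quasi-compact classical geometric stack in the fpqc topology with affine diagonal, then every tensor functor from quasi-coherent sheaves on $X$ to $R$-modules is pullback along a map $\Spec R\to X$. A flat Hopf algebroid presents such a stack, with the comodules as its quasi-coherent sheaves \cite{naumann}. A map $\Spec R\to X$ lifts to $\Spec A$ after a faithfully flat extension of $R$. So \emph{flat Hopf algebroids are tensorial}.

We also need action groupoids. If $D$ is a commutative algebra in $\Sigma\comod$, then the groupoid of $(B,\Sigma)$ acts on $\Spec D$. The action groupoid is represented by a Hopf algebroid $(D,D\otimes_B\Sigma)$, whose comodules are the $D$-modules in $\Sigma\comod$. The projection $j\colon(B,\Sigma)\to(D,D\otimes_B\Sigma)$ induces the functor $j^*=D\wedge(-)$, which takes $\Sigma$ to $D\otimes_B\Sigma$.

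A fiber functor $F$ on $\Sigma\comod$ takes $D$-modules to $F(D)$-modules. Since $F$ preserves the coequalizers defining relative tensor products, this gives a fiber functor $F_D$ over $F(D)$, with
\begin{equation}\label{eq-action}
F_Dj^*\cong F(D)\otimes_RF.
\end{equation}
Given $f\colon(A,\Gamma)\to(B,\Sigma)$, the \emph{fiber of $(B,\Sigma)$ over $\Spec A$} is $(D,D\otimes_B\Sigma)$ with $D=f^*\Gamma$.

\begin{theorem}\label{thm-tensorial}
Suppose $(A,\Gamma)$ is tensorial.
\begin{enumerate}
\item For every ring map $f\colon A\to B$, the Hopf algebroid $(B,\Gamma_f)$ is tensorial.
\item For every map $f\colon(A,\Gamma)\to(B,\Sigma)$, the Hopf algebroid $(B,\Sigma)$ is tensorial if and only if its fiber over $\Spec A$ is tensorial.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $F$ be a fiber functor over $R$ on $\Gamma_f\comod$. Then $Ff^*$ is pure. After a pure extension of $R$, we may assume that $Ff^*\cong x^*$ for some $x\colon A\to R$. This assumption is stable under all base change, so it suffices to prove that $R\to F(\Gamma_f)$ is injective.

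As a comodule algebra, $\Gamma_f=f^*(\Gamma\otimes_AB)$. Hence $F(\Gamma_f)\cong R\otimes_A\Gamma\otimes_AB$. Suppose $r\otimes1\otimes1=0$ in this ring. Conjugating, we find that $1\otimes1\otimes r=0$ in $B\otimes_A\Gamma\otimes_AR$. So $f^*$ kills the comodule map $A\to\Gamma\otimes_AR$ sending $1$ to $1\otimes r$. Therefore $x^*\cong Ff^*$ kills it too, which says that $1\otimes1\otimes r=0$ in $R\otimes_A\Gamma\otimes_AR$. Applying $\epsilon$ and multiplying gives $r=0$.

For (2), put $D=f^*\Gamma$. Suppose $(B,\Sigma)$ is tensorial, and let $F'$ be a fiber functor over $R$ for the fiber. Then $F'j^*$ is pure, so $R\to F'(j^*\Sigma)=F'(D\otimes_B\Sigma)$ is pure. Thus $F'$ is pure.

Conversely, suppose the fiber is tensorial, and let $F$ be a fiber functor over $R$ on $\Sigma\comod$. Then $F_D$ is pure, so $F(D)\otimes_RF$ is pure by \eqref{eq-action}. Also $R\to F(D)=Ff^*(\Gamma)$ is pure, because $(A,\Gamma)$ is tensorial. Hence $F$ is pure.
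\end{proof}

\begin{proposition}\label{prop-hopf-algebra}
If $\Gamma$ is a Hopf algebra over $A$, then every fiber functor $F$ on $\Gamma\comod$ over an absolutely flat ring $R$ is pure.
\end{proposition}

\begin{proof}
On comodules with trivial coaction, $F$ is base change along a ring map $A\to R$, by Lemma~\ref{lem-trivialize} applied to $(A,A)$. Let $D$ be $R$ with the trivial coaction, so that $F(D)=R\otimes_AR$. The Hopf algebra $R\otimes_A\Gamma$ is flat over $R$, so $F_D$ is pure. By \eqref{eq-action}, $F$ is the base change of $F_Dj^*$ along the multiplication $R\otimes_AR\to R$, so it is pure as well.
\end{proof}

\section{Group schemes}\label{sec-groups}

This section contains the proofs of Theorems~\ref{main-D} and~\ref{main-E}. Both rest on a single construction, in which the forgetful functor is replaced by one of its quotients. We identify comodules over a Hopf algebra with representations of the corresponding group scheme.

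Let $k$ be a ring, and let $H\subseteq L\subseteq G$ be closed inclusions of flat affine group schemes over $k$, with $\cO(L)$ free over $k$. We make two assumptions.
\begin{enumerate}
\item[(E1)] For every $k$-module $M$, the invariants of $M\otimes_k\cO(L)$ under right translation by $H$ are just $M$.
\item[(E2)] $H_\Omega\neq L_\Omega$ for every algebraically closed field $\Omega$ over $k$.
\end{enumerate}
Let $J\subseteq\cO(G)$ be the ideal of $H$. For an element $a$ of a $k$-algebra $A$, the ideal generated by $aJ$ is a Hopf ideal, and we put
\[
\Gamma_a=(A\otimes_k\cO(G))/(aJ).
\]
The group scheme $\Spec\Gamma_a$ contains $H_A$, and it is all of $G$ over $A/(a)$.

\begin{proposition}\label{prop-exotic}
If $a\notin a^2A$, then $(A,\Gamma_a)$ is not tensorial.
\end{proposition}

The proof requires some preparation. Put $R=A/(a^2)$, and let $t$ be the image of $a$, so that $t\neq0$ and $t^2=0$. For an $R$-module $N$, write $\ov N=N/tN$. An \emph{$H$-module} will mean a representation of $H_R$, and an \emph{$L$-module} will mean a representation of $L_{\ov R}$. Every $L$-module is an $H$-module. By flatness, kernels in both categories are formed on underlying modules.

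Every $H$-map $\phi\colon V\to W$ between $L$-modules is an $L$-map. Indeed, for $v\in V$, the function $g\mapsto g\phi(g^{-1}v)$ is a right $H$-invariant element of $W\otimes_k\cO(L)$, so it is constant by (E1). We need a slight extension of this fact.

\begin{lemma}\label{lem-image}
Let $T'\to T\to T''\to0$ be an exact sequence of $H$-modules, where $T'$ and $T''$ are $L$-modules. Then the image of any $H$-map from $T$ to an $L$-module $W$ is an $L$-submodule.
\end{lemma}

\begin{proof}
The composite $T'\to W$ is an $L$-map, so its image $W'$ is an $L$-submodule. The induced map $T''\to W/W'$ is also an $L$-map. The image of $T$ is the preimage in $W$ of the image of this map.
\end{proof}

If $K$ is an $\ov R$-submodule of an $L$-module $V$, there is a smallest $L$-submodule $\langle K\rangle$ containing $K$. It is spanned by the coefficients, in a basis of $\cO(L)$, of the elements $gv\in V\otimes_k\cO(L)$, where $v\in K$ and $g$ is the universal point of $L$. Let $V'$ be another $L$-module. Comparing coefficients in the identity $gv\otimes v'=g(v\otimes g^{-1}v')$ gives
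\begin{equation}\label{eq-span}
\langle K\rangle\otimes V'\subseteq\langle K\otimes V'\rangle,
\end{equation}
where the tensor products stand for their images in $V\otimes V'$.

Let $\cD$ be the category of $H$-modules $N$ equipped with an $L$-module structure on $\ov N$ that extends the action of $H$. Its morphisms are the $H$-maps, and these induce $L$-maps modulo $t$. So $\cD$ has colimits and tensor products, formed on underlying $R$-modules. Since $t^2=0$, multiplication by $t$ defines an $H$-map $\ov N\to N$. Let $K(N)\subseteq\ov N$ be its kernel, and call $N$ \emph{good} if $K(N)$ is an $L$-submodule. If $N$ is good, then $tN\cong\ov N/K(N)$ is an $L$-module.

\begin{lemma}\label{lem-good}
The good objects include the unit $R$, and are closed under colimits and tensor products.
\end{lemma}

\begin{proof}
Every submodule of a trivial representation is a subrepresentation, so $R$ is good. Direct sums of good objects are clearly good.

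Let $u\colon N'\to N$ be a map with $N$ good, and let $N''$ be its cokernel. Then $K(N'')$ is the image in $\ov{N''}$ of
\[
E=\{v\in\ov N: tv\in u(N')\}.
\]
Put $T=u^{-1}(tN)$. There is an exact sequence
\[
\ov{N'}\xrightarrow{t}T\to\ker(\ov{N'}\to\ov N)\to0,
\]
whose outer terms are $L$-modules. By Lemma~\ref{lem-image}, $u(T)$ is an $L$-submodule of $tN$. Its preimage under the $L$-map $\ov N\to tN$ is $E$. So $E$ is an $L$-submodule, and $N''$ is good. This proves closure under colimits.

Now let $N_1$ and $N_2$ be good. We use the fact that $\Tor^R_i$ of two representations of a flat group scheme over $R$ is again a representation, compatibly with long exact sequences and with restriction from $L_R$ to $H_R$. This holds because $\Tor$ commutes with the flat base change from $R$ to the coordinate ring of the group.

Put $T=\Tor_1^R(\ov{N_1},N_2)$. The sequence $0\to tN_1\to N_1\to\ov{N_1}\to0$ gives an exact sequence
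\[
T\xrightarrow{\partial}tN_1\otimes\ov{N_2}\to N_1\otimes N_2.
\]
Thus $K(N_1\otimes N_2)$ is the preimage of $\partial(T)$ under the $L$-map $\ov{N_1}\otimes\ov{N_2}\to tN_1\otimes\ov{N_2}$. The corresponding sequence for $N_2$ gives an exact sequence of $H$-modules
\[
\Tor_1^R(\ov{N_1},tN_2)\to T\to\Tor_1^R(\ov{N_1},\ov{N_2})\to\ov{N_1}\otimes tN_2.
\]
All terms except $T$ are $L$-modules. The last arrow is therefore an $L$-map, and its kernel is an $L$-module. Lemma~\ref{lem-image} shows that $\partial(T)$ is an $L$-submodule. Hence $N_1\otimes N_2$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-exotic}]
For $N\in\cD$, define
\[
\Phi(N)=N/t\langle K(N)\rangle.
\]
This has the same reduction modulo $t$ as $N$, and $K(\Phi N)=\langle K(N)\rangle$. So $\Phi(N)$ is a good object of $\cD$. A map from $N$ to a good object $M$ carries $K(N)$, and hence $\langle K(N)\rangle$, into $K(M)$. So it factors through $\Phi(N)$. Thus $\Phi$ is left adjoint to the inclusion of the good objects. By Lemma~\ref{lem-good}, this inclusion preserves colimits. It follows that $\Phi$ preserves colimits as a functor to $R$-modules, and that $\Phi(R)=R$.

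We claim that $\Phi(N_1\otimes N_2)$ and $\Phi(N_1)\otimes\Phi(N_2)$ are the same quotient of $N_1\otimes N_2$. The second is good, so it is a quotient of the first. Conversely, the second is obtained by killing
\[
t\bigl(\langle K(N_1)\rangle\otimes\ov{N_2}\bigr)+t\bigl(\ov{N_1}\otimes\langle K(N_2)\rangle\bigr).
\]
Both $K(N_1)\otimes\ov{N_2}$ and $\ov{N_1}\otimes K(N_2)$ map into $K(N_1\otimes N_2)$. So \eqref{eq-span} shows that the displayed submodule lies in $t\langle K(N_1\otimes N_2)\rangle$. This proves the claim, and $\Phi$ inherits a symmetric monoidal structure from the forgetful functor.

If $N$ is a $\Gamma_a$-comodule, then $R\otimes_AN$ is naturally an object of $\cD$. We obtain a fiber functor $F(N)=\Phi(R\otimes_AN)$ over $R$.

It remains to compute $F(\Gamma_a)$. For $N=R\otimes_A\Gamma_a$, we have $\ov N=\cO(G_{\ov R})$, with $L$ acting by translation. The submodule $K(N)$ contains the ideal $\ov J$ of $H_{\ov R}$. By \eqref{eq-span} and the equivariance of multiplication, $\langle\ov J\rangle$ is an ideal. It defines a closed subscheme of $H_{\ov R}$ that is stable under translation by $L$. If this subscheme had a point over an algebraically closed field $\Omega$, then $H_\Omega$ would contain a coset of $L_\Omega$, contradicting (E2). So $1\in\langle\ov J\rangle$, and $t=0$ in $F(\Gamma_a)$. Since $t\neq0$ in $R$, the functor $F$ is not pure.
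\end{proof}

\begin{theorem}\label{thm-base}
Every Hopf algebroid $(A,\Gamma)$ over a given ring $A$ is tensorial if and only if $A$ is absolutely flat. If $a\notin a^2A$, then the Hopf algebra $(A\otimes\cO(\SL_2))/(a\,g_{21})$ is not tensorial.
\end{theorem}

\begin{proof}
If $A$ is absolutely flat, every Hopf algebroid over $A$ is flat, hence tensorial. Otherwise there is an element $a$ with $a\notin a^2A$. Take $k=\Z$ and $L=G=\SL_2$, and let $H$ be the upper triangular subgroup, so that $J=(g_{21})$. The ring $\cO(\SL_2)$ is free over $\Z$, and (E2) is clear. Since $L/H=\bP^1_\Z$, condition (E1) is the equality $H^0(\bP^1_\Z,M\otimes\cO)=M$. Now apply Proposition~\ref{prop-exotic}.
\end{proof}

\begin{theorem}\label{thm-observable}
Let $k$ be a field, let $G$ be an affine group scheme of finite type over $k$, and let $H$ be a closed subgroup scheme. Suppose $a\notin a^2A$. Then $(A,\Gamma_a)$ is tensorial if and only if $G/H$ is quasi-affine.
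\end{theorem}

\begin{proof}
Suppose $G/H$ is quasi-affine. Then $G/H\to\Spec\cO(G/H)$ is a monomorphism, so $J$ is generated by the functions $\phi-\phi(1)$ with $\phi\in\cO(G/H)$. Finitely many of these suffice. Choose a finite-dimensional subrepresentation of $\cO(G/H)$ containing the corresponding $\phi$. Let $V$ be its dual, and let $v\in V$ be evaluation at $1$. Then $J$ is generated by the coordinates of $gv-v$.

The action of $G_A$ on the affine space $V_A$ defines a flat Hopf algebroid. The Hopf algebroid induced from it along the $A$-point $av$ represents the stabilizer of $av$, which is cut out by $aJ$. So it is $(A,\Gamma_a)$, and Theorem~\ref{thm-tensorial}(1) shows that it is tensorial.

Now suppose $G/H$ is not quasi-affine. Choose a closed subgroup scheme $L\supseteq H$ that is minimal subject to $G/L$ being quasi-affine. This is the observable hull of $H$; compare \cite{bhm} and \cite[Theorem~4.1.5]{ceop}. We have $L\neq H$, which gives (E2).

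For (E1), it suffices to show that $\cO(L)^H=k$. Suppose $\phi$ is a nonconstant invariant, and let $L'$ be its stabilizer under right translation. Then $H\subseteq L'\subsetneq L$. The scheme $L/L'$ is an orbit in a finite-dimensional representation, so it is locally closed there and is quasi-affine. The map $G/L'\to G/L$ pulls back along the faithfully flat map $G\to G/L$ to the projection $G\times L/L'\to G$. It is therefore a quasi-affine morphism. So $G/L'$ is quasi-affine, contradicting minimality. Proposition~\ref{prop-exotic} now applies.
\end{proof}

\section{Equivalence relations}\label{sec-sphere}

We finish by proving Theorem~\ref{main-F}. Let $k$ be a field, let $W=\bP^3_k$, and let $Y\subset W$ be a plane, with ideal sheaf $I\cong\cO(-1)$. Let $E\subset W\times W$ be the scheme-theoretic union of the diagonal and $Y\times Y$.

\begin{lemma}\label{lem-relation}
The subscheme $E$ is an equivalence relation on $W$.
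\end{lemma}

\begin{proof}
Let $\Spec B\subset W$ be an affine open set, and let $I_B\subseteq B$ be the ideal of $Y$. Let $\mathfrak a\subseteq B\otimes_kB$ be generated by the elements $f\otimes1-1\otimes f$ with $f\in I_B$. This ideal is contained in the ideal of $E$.

Modulo $\mathfrak a$, we have $f\otimes b\equiv1\otimes fb\equiv fb\otimes1$ for $f\in I_B$ and $b\in B$, and similarly for $b\otimes f$. So any element of the ideal of $Y\times Y$ is congruent to $f\otimes1$ for some $f\in I_B$. If the element also vanishes on the diagonal, then $f=0$. Thus $\mathfrak a$ is the ideal of $E$.

Hence two points $B\to R$ are related if and only if they agree on $I_B$. Transitivity can be checked on points with values in local rings, and any three such points lie in a common affine open set. Reflexivity and symmetry are clear.
\end{proof}

Let $X_0=\Spec A$ be the disjoint union of the four standard charts of $W$. Let $X_1=\Spec\Gamma$ be the inverse image of $E$ in $X_0\times X_0$. Then $(A,\Gamma)$ is a Hopf algebroid, $A$ is smooth over $k$, and $\Gamma$ is a quotient of $A\otimes_kA$.

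Since $X_1$ contains $X_0\times_WX_0$, a comodule $N$ determines a quasi-coherent sheaf $\widetilde N$ on $W$, and $N\mapsto\widetilde N$ is a tensor functor. If $Y_0\subset X_0$ is the inverse image of $Y$, then $X_1$ also contains $Y_0\times Y_0$. Descent along $Y_0\to\Spec k$ shows that $\widetilde N$ is \emph{constant on $Y$}, meaning that $\widetilde N|_Y\cong V\otimes_k\cO_Y$ for some vector space $V$.

For a quasi-coherent sheaf $\cN$ on $W$, put
\[
c(\cN)=H^3(W,\cN\otimes\omega_W).
\]
Serre duality \cite[III.7.1]{hartshorne} says that $c$ is left adjoint to $T\mapsto T\otimes_k\cO_W$. (The adjunction extends from coherent sheaves by taking filtered colimits.) So $c$ preserves colimits, $c(\cO_W)=k$, and there is an oplax symmetric monoidal structure
\[
\mu\colon c(\cN_1\otimes\cN_2)\to c(\cN_1)\otimes_kc(\cN_2).
\]

\begin{proposition}\label{prop-monoidal}
If $\cN_1$ and $\cN_2$ are constant on $Y$, then $\mu$ is an isomorphism.
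\end{proposition}

\begin{proof}
We first reduce to a statement about pairings. If $\cN|_Y=V\otimes\cO_Y$, then
\begin{equation}\label{eq-rigid}
\Hom(\cN,I^n/I^{n+1})=\Hom_k(V,H^0(Y,\cO_Y(-n)))=0\qquad(n\geq1).
\end{equation}
A map $\cN\to\cO_W$ that vanishes on $Y$ therefore lands in every $I^n$, and so is zero. The unit of the adjunction restricts on $Y$ to a linear map $\pi\colon V\to c(\cN)$. Its dual is the restriction map $\Hom(\cN,\cO_W)\to V^*$, which we have just shown to be injective. Thus $\pi$ is surjective, and a functional on $V$ factors through $\pi$ exactly when it extends to a map $\cN\to\cO_W$.

Write $\cN_i|_Y=V_i\otimes\cO_Y$. We have $\mu\pi=\pi_1\otimes\pi_2$, so $\mu$ is surjective. To prove injectivity, take a map $b\colon\cN_1\otimes\cN_2\to\cO_W$, and let $b_0$ be the bilinear form on $V_1\times V_2$ obtained by restricting to $Y$. We must show that $b_0$ factors through $\pi_1\otimes\pi_2$. By symmetry, it is enough to show that each functional $b_0(-,v_2)$ extends to a map $\cN_1\to\cO_W$.

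Let $U_1$ and $U_2$ be the quotients of $V_1$ and $V_2$ by the left and right kernels of $b_0$. Then $b_0$ is a nondegenerate pairing between $U_1$ and $U_2$. Put $\cO_n=\cO_W/I^n$. We construct compatible maps
\[
\phi_i^n\colon\cN_i\to U_i\otimes\cO_n\qquad\text{with}\qquad b\equiv b_0(\phi_1^n,\phi_2^n)\pmod{I^n}.
\]
For $n=1$, we take the projections. Suppose the $\phi_i^n$ have been constructed.

We begin by lifting them on a standard chart $\Spec B$, where $I$ is generated by an element $z$. Put $B'=B/(z^{n+1})$, and let $M_i$ be the $B'$-module defined by $\cN_i/I^{n+1}\cN_i$. Choose a map from the free module $P_i=V_i\otimes_kB'$ to $M_i$ that is the given isomorphism modulo $z$. This map is surjective, since $z$ is nilpotent, and its kernel $Z_i$ lies in $zP_i$. Lift the composite $P_i\to M_i\to U_i\otimes B/(z^n)$ to a map $\chi_i\colon P_i\to U_i\otimes B'$, which is again surjective.

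Regard $b$ as a pairing $P_1\times P_2\to B'$. The difference $b-b_0(\chi_1,\chi_2)$ has values in $z^nB'$, so it vanishes on $zP_1\times P_2$. If $p\in Z_1$, then $b(p,-)=0$, and hence $b_0(\chi_1p,\chi_2P_2)=0$. Since $\chi_2$ is surjective and $b_0$ is nondegenerate, expanding in a $k$-basis of $B'$ gives $\chi_1p=0$. So $\chi_1$ factors through $M_1$, and lifts $\phi_1^n$ on this chart. The same argument applies to $\chi_2$.

The differences between these local lifts form a $1$-cocycle in the complex
\[
\Hom_k\bigl(V_i,\,U_i\otimes_k\check C^\bullet(\cO_Y(-n))\bigr),
\]
where $\check C^\bullet$ is the \v{C}ech complex of the standard cover. This complex is exact in degree $1$, because $H^1(\bP^2,\cO(-n))=0$. So the local lifts can be corrected to give global lifts $\phi_i^{n+1}$. The difference $b-b_0(\phi_1^{n+1},\phi_2^{n+1})$ is then a map $\cN_1\otimes\cN_2\to I^n/I^{n+1}$. It vanishes by \eqref{eq-rigid}, which completes the induction.

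For $v_2\in V_2$, we now have compatible maps $b_0(\phi_1^n,v_2)\colon\cN_1\to\cO_n$ extending $b_0(-,v_2)$. It only remains to see that
\[
\Hom(\cN,\cO_W)\cong\varprojlim_n\Hom(\cN,\cO_n)
\]
for every quasi-coherent $\cN$. If $\cN$ is coherent, then $\Ext^i(\cN,\cO(-n))$ is dual to $H^{3-i}(W,\cN(n-4))$. This vanishes for $i=0,1$ and large $n$, which proves the claim. The general case follows by writing $\cN$ as the union of its coherent subsheaves.
\end{proof}

\begin{theorem}\label{thm-sphere}
The functor $F(N)=H^3(W,\widetilde N\otimes\omega_W)$ is a fiber functor over $k$ on $\Gamma\comod$, and $F(\Gamma)=0$. There is no nonzero $k$-algebra $S$ and ring map $x\colon A\to S$ such that $S\otimes_kF\cong x^*$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-monoidal} shows that $F$ is a fiber functor. Let $Z\subset W\times X_0$ be the inverse image of $E$, and let $q\colon Z\to W$ be the projection. Then $q$ is affine and $X_1=X_0\times_WZ$, so $\widetilde\Gamma=q_*\cO_Z$. Hence
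\[
F(\Gamma)=H^3(Z,q^*\omega_W).
\]
The other projection $Z\to X_0$ is projective, and each of its fibers is supported on a point or on a plane. Its third higher direct image therefore vanishes \cite[III.11.2]{hartshorne}. Since $X_0$ is affine, $F(\Gamma)=0$.

On the other hand, for any $x\colon A\to S$, the counit gives a surjection $x^*\Gamma\to S$. So $S\otimes_kF\cong x^*$ forces $S=0$.
\end{proof}

\end{document}
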